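\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\opto}{\rightsquigarrow}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Motivic Snaith Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that algebraic $K$-theory and periodic algebraic cobordism are obtained from the suspension spectra of $\PP^\infty$ and $BGL$ by inverting the Bott element.
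On compact spectra, the inverse equivalences are given by the trace and the determinant of multiplication by the tautological line bundle on the cohomology of a projective bundle.
For $K$-theory, the only calculation in oriented cohomology is the projective bundle formula, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Tensor product and Whitney sum make $\Sigma^\infty_+\PP^\infty$ and $\Sigma^\infty_+BGL$ into motivic ring spectra, and in each of them the line bundle $\cO(1)$ on $\PP^1$ determines a Bott element $\beta$.
Gepner and Snaith \cite{GS} proved that, over any Noetherian scheme $S$ of finite Krull dimension, there are equivalences of homotopy commutative ring spectra
$$
\theta:PMGL\lra B:=\Sigma^\infty_+BGL[1/\beta]
\qquad\text{and}\qquad
\psi:L:=\Sigma^\infty_+\PP^\infty[1/\beta]\lra K,
$$
where $PMGL$ is periodic algebraic cobordism and $K$ represents homotopy algebraic $K$-theory.
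The topological prototypes are due to Snaith \cite{Sn79}, \cite{Sn81}.

The second equivalence is the harder one.
In \cite{GS} it is obtained by computing the oriented cohomology of Grassmannians, proving a K\"unneth theorem, finding the primitives in the Hopf algebra of $\ZZ\times BGL$, and comparing two towers of mapping spaces.
Spitzweck and {\O}stv{\ae}r \cite{SO} proved it independently, by way of algebraic cobordism and a Conner--Floyd isomorphism.
Annala and Iwasa \cite{AI} have removed the assumption of $\AA^1$-invariance. They too calculate maps out of $K$ as an inverse limit, starting from the cohomology of $BGL_n$.

We avoid these calculations by writing down the inverse.
A line bundle $\cL$ on a smooth variety $X$ has a tautological class $\ell(\cL)\in L^0(X)$.
If $V$ is a vector bundle, then $L^0(\PP(V))$ is a finite free $L^0(X)$-module, and we let $\tr(V)$ be the trace of multiplication by $\ell(\cO(1))$.
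This defines a ring homomorphism $K_0(X)\to L^0(X)$.
Since $\ZZ\times BGL$ is a union of smooth varieties, Yoneda's lemma extends it to all compact spectra.
Its two composites with $\psi$ fix the classes of line bundles, which forces them to be identities.
Thus we need one class on each Grassmannian, but we need not know the group in which it lies.
Replacing the trace by the determinant gives the inverse of $\theta$.

\subsection{Organization of the paper}
Section 2 contains two formal lemmas on compact spectra, followed by the projective bundle and Whitney formulas.
Section 3 proves that $\theta$ is an equivalence (Theorem \ref{thmMGL}), assuming neither the universal property of $MGL$ nor the cohomology of $BGL$.
Section 4 proves that $\psi$ is an equivalence (Theorem \ref{thmK}).
It is independent of Section 3, so it uses neither cobordism nor Thom classes.
We take as given the foundations of motivic homotopy theory, including the constructions of the four ring spectra and the representability of $K$-theory.
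Everything we use about orientations is proved here.

\subsection{Acknowledgement of earlier work}
The material on projective bundles and Thom classes is standard; see \cite{Gr} and \cite{Pa}.
Up to normalization, the trace is the rank plus the first Chern class.
This is the map by which Conner and Floyd \cite{CF} split $K$-theory off cobordism, and by which Levine and Morel \cite{LM} characterize $K_0$ among oriented theories on smooth varieties.
The closest argument to ours is the proof of the motivic Conner--Floyd theorem by Panin, Pimenov and R\"ondigs \cite{PPRcf}.
They extend this map to compact spaces and test it on the universal classes of $MGL$, which requires the cohomology of Thom spaces over Grassmannians.
Our point is to use it with target $L$, where the universal class is a line bundle and the test is a tautology.

For cobordism the saving is smaller.
Comparing universal properties on compact spectra is the method of Annala, Hoyois and Iwasa \cite[Sections 8 and 9]{AHI} (see also \cite{SO}), and Section 3 is a self-contained variant of their argument.
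Proposition \ref{Pinitial} is the part of the universality theorem \cite{Ve}, \cite{PPRu} that we need.

\section{Oriented Cohomology Theories}

\subsection{Motivic spaces and spectra}
Fix a Noetherian scheme $S$ of finite Krull dimension.
A {\em variety} is a smooth separated $S$-scheme of finite type.
We work in the stable motivic homotopy category of $S$ \cite{MV}, \cite{Vo} and often omit $\Sigma^\infty$.
Write $T^n$, $n\in\ZZ$, for the smash powers of $T=\AA^1/(\AA^1-0)$.
Set $R^p(Y)=[Y,R[p]]$, where $[1]$ is the simplicial suspension, and $R^p(X)=R^p(X_+)$ if $X$ is unpointed.

The spectra $T^n\land X_+$, for $X$ a variety, are compact generators.
Every $R^*$ satisfies Zariski excision and Mayer--Vietoris, and is invariant under {\em affine bundles}, meaning torsors under vector bundles.
The collapse map $q:\PP^1_+\to\PP^1/(\PP^1-0)\cong T$ identifies $R^0(T)$ with the reduced cohomology of $\PP^1$.
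The bundle $\cO(1)$ defines an equivalence $\PP^\infty\simeq BGL_1$.

We write $\PP(V)$ for the variety of rank one quotients of a vector bundle $V$.
Bundles of nonconstant rank are treated one component at a time.
Let $G_n$ be the variety of all locally free quotients of $\cO^{2n}$, with universal quotient $\gamma_n$.
It is the disjoint union of the Grassmannians $G_n^k$ on which $\gamma_n$ has rank $n+k$.
Adding the projection $\cO^2\to\cO$ defines embeddings $j:G_n\to G_{n+1}$ with $j^*\gamma_{n+1}=\cO\oplus\gamma_n$, and
$$
BGL\simeq\colim_n G_n^0,\qquad \ZZ\times BGL\simeq\colim_n G_n.
$$

\subsection{Ring spectra and operations}
A {\em ring spectrum} is a commutative monoid in the stable motivic homotopy category.
External products are denoted by $\times$.
A class $\beta\in R^0(T)$ is a {\em unit} if there is $\beta^{-1}\in R^0(T^{-1})$ with $\beta^{-1}\times\beta=1$.

\begin{defn}
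An {\em operation} $E\opto R$ between ring spectra is an additive natural transformation $E^0(-)\to R^0(-)$ of functors on compact spectra which preserves $1$ and external products.
\end{defn}

A ring map induces an operation.
If this operation is invertible then the map is an equivalence, because the compact spectra generate.

\begin{lem}\label{yoneda}
Let $E$ and $R$ be ring spectra.
Suppose that $E=\hocolim_n Y_n$ is a telescope of compact spectra, and let $a_n\in E^0(Y_n)$ be the canonical classes.
\begin{enumerate}
\item[(a)] Natural transformations $\phi:E^0\to R^0$ on compact spectra correspond bijectively to compatible families of classes $\phi(a_n)\in R^0(Y_n)$.
Such a $\phi$ is an operation provided $\phi(1)=1$ and $\phi(a_n\times a_n)=\phi(a_n)\times\phi(a_n)$ for all $n$.
\item[(b)] If $\lim^1_n R^{-1}(Y_n\land Y_n)=0$, then every operation $E\opto R$ is induced by a ring map.
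\end{enumerate}
\end{lem}

\begin{proof}
For compact $Y$ we have $E^0(Y)=\colim_n[Y,Y_n]$.
Part (a) follows from Yoneda's lemma, since any two classes are pulled back from a common $a_n$.
For (b), the Milnor sequence gives a map $f:E\to R$ with $f\circ a_n=\phi(a_n)$.
It induces $\phi$, so it is unital, and the two maps $E\land E\to R$ which express its multiplicativity agree on each $Y_n\land Y_n$.
They are equal by the Milnor sequence for $E\land E=\hocolim_n Y_n\land Y_n$.
\end{proof}

Say that a ring map $A\to E$ is a {\em localization at} $\beta\in A^0(T)$ if $\beta$ becomes a unit in $E$ and, for compact $Y$, the maps $a\mapsto\beta^{-n}\times a$ induce an isomorphism
$$
\colim\{A^0(Y)\xrightarrow{\beta\times}A^0(T\land Y)\xrightarrow{\beta\times}A^0(T^2\land Y)\lra\cdots\}\cong E^0(Y).
$$
If $A$ is $E_\infty$, as $\Sigma^\infty_+BGL$ and $\Sigma^\infty_+\PP^\infty$ are, then the telescope $A[1/\beta]$ is a ring spectrum with this property \cite[Section 12]{BH}.

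\begin{lem}\label{fractions}
If $A\to E$ is a localization at $\beta$, then an operation $\phi:A\opto R$ which sends $\beta$ to a unit extends uniquely to an operation $E\opto R$.
\end{lem}

\begin{proof}
The extension must send $\beta^{-n}\times a$ to $\phi(\beta)^{-n}\times\phi(a)$.
This rule is natural and compatible with the maps in the colimit.
It is multiplicative because, in both $E$ and $R$, the same permutation of smash factors rewrites a product of two fractions as a single fraction.
\end{proof}

\subsection{Orientations}
It is convenient to normalize a periodic orientation so that the trivial bundle has class $1$ rather than $0$.

\begin{defn}
A class $\ell\in R^0(\PP^\infty)$ assigns a class $\ell(\cL)\in R^0(X)$ to each line bundle $\cL$ on a variety $X$.
We call $\ell$ a {\em coordinate} on the ring spectrum $R$ if $\ell(\cO)=1$ and the {\em Bott element} $\beta\in R^0(T)$, defined by
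$$
q^*\beta=\ell(\cO(1))-1\in R^0(\PP^1),
$$
is a unit.
It is {\em multiplicative} if $\ell(\cL\otimes\cL')=\ell(\cL)\ell(\cL')$ for all $\cL$ and $\cL'$.
An operation or ring map {\em preserves coordinates} if it sends $\ell(\cL)$ to $\ell(\cL)$ for all $\cL$.
\end{defn}

By compactness, the last condition need only be checked for $\cO(1)$ on each $\PP^n$.

\subsection{Projective bundles}
Let $R$ be a ring spectrum with a coordinate.
For a vector bundle $V$ of rank $r$ on a variety $X$, put $\lambda=\ell(\cO(1))\in R^0(\PP(V))$.

\begin{prop}\label{pbf}
The $R^*(X)$-module $R^*(\PP(V))$ is free on $1,\lambda,\ldots,\lambda^{r-1}$.
\end{prop}

\begin{proof}
By Mayer--Vietoris we may assume that $\PP(V)=X\times\PP^n$, and we may replace $\lambda$ by $x=\lambda-1$.
We induct on $n$, the case $n=0$ being trivial.
Let $U_0,\ldots,U_n$ be the standard charts of $\PP^n$.
Then $U=U_1\cup\cdots\cup U_n$ is a line bundle over a hyperplane $\PP^{n-1}$, and $\PP^n/U\cong U_0/(U_0-0)=T^n$ by excision.
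By induction and the long exact sequence of the pair, it is enough to show that $x^n$ is the image of $\beta^n\in R^0(T^n)$, since this class freely generates $R^*(X_+\land T^n)$.

As $\cO(1)$ is trivial on $U_i$, the class $x$ lifts to some $x_i\in R^0(\PP^n/U_i)$, and then $x_1\cdots x_n\in R^0(\PP^n/U)$ lifts $x^n$.
By homotopy invariance, the restriction of $x_i$ to $U_0/(U_0\cap U_i)$ is pulled back from a class on $T$ along the $i$th projection of $U_0=\AA^n$.
Restricting to the closure of the $i$th axis shows that this class is $\beta$.
Hence $x_1\cdots x_n=\beta^n$.
\end{proof}

\begin{cor}[Splitting principle]\label{split}
There is a map of varieties $f:X'\to X$ such that $f^*V$ is a sum of line bundles and $f^*:R^*(X)\to R^*(X')$ is injective.
\end{cor}

\begin{proof}
Pass to the flag bundle of $V$, which is an iterated projective bundle, and then to the affine bundles of splittings of the resulting extensions.
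\end{proof}

\begin{defn}
Let $\chi_V(z)$ be the characteristic polynomial of multiplication by $\lambda$ on the free $R^0(X)$-module $R^0(\PP(V))$.
Equivalently, it is the unique monic polynomial of degree $r$ with $\chi_V(\lambda)=0$.
Define classes in $R^0(X)$ by
$$
\tr(V)=\operatorname{trace}(\lambda),\qquad d(V)=\det(\lambda),\qquad e(V)=\det(\lambda-1).
$$
\end{defn}

These commute with pullback and with operations which preserve coordinates.
For a line bundle, $\tr(\cL)=d(\cL)=\ell(\cL)$ and $e(\cL)=\ell(\cL)-1$.

\begin{prop}\label{whitney}
If $0\to V'\to V\to V''\to 0$ is exact, then $\chi_V=\chi_{V'}\chi_{V''}$.
In particular, $\tr$ is additive, and $d$ and $e$ are multiplicative, in short exact sequences.
\end{prop}

\begin{proof}
After passing to an affine bundle we may assume that $V=V'\oplus V''$.
The open set $\PP(V)-\PP(V'')$ is a vector bundle with zero section $\PP(V')$, so $\chi_{V'}(\lambda)$ vanishes on it.
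Likewise $\chi_{V''}(\lambda)$ vanishes on $\PP(V)-\PP(V')$.
These two open sets cover $\PP(V)$, so $\chi_{V'}(\lambda)\chi_{V''}(\lambda)=0$.
\end{proof}

\section{Algebraic Cobordism}

\subsection{Thom classes}
For a vector bundle $V\to X$, let $\Th(V)=V/(V-X)$.
The variety $\overline V=\PP(V^\vee\oplus\cO)$ contains $V$ as the complement of $\PP(V^\vee)$, and there is a collapse map
$$
q:\overline V_+\lra\overline V/(\overline V-X)\cong\Th(V).
$$
The map $V^\vee\to\cO(1)$ is a section $s$ of $V(1)=V\otimes\cO(1)$ which vanishes exactly on $X$.
Over $V\subset\overline V$ the bundle $\cO(1)$ is trivialized, and $s$ is the tautological section.

A {\em Thom system} in a ring spectrum $R$ is a family of classes $t(V)\in R^0(\Th(V))$, natural for pullback squares of vector bundles over varieties.
Write $e_t(V)\in R^0(X)$ for the restriction of $t(V)$ along the zero section.
The system is {\em multiplicative} if $t(0)=1$ and $t(V\times W)=t(V)\times t(W)$.

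\begin{lem}\label{euler}
For any Thom system $t$ and bundles $V\to X$ and $W\to X'$,
$$
q^*t(V)=e_t(V(1))\qquad\text{and}\qquad(q\land q)^*t(V\times W)=e_t(V(1)\times W(1)).
$$
\end{lem}

\begin{proof}
The section $s$ defines a map $\overline V/(\overline V-X)\to\Th(V(1))$.
Since $s$ is tautological over $V$, naturality shows that $s^*t(V(1))$ corresponds to $t(V)$ under excision.
Its image in $R^0(\overline V)$ is $e_t(V(1))$, because $s$ is homotopic to the zero section.
The same argument applies to the section $s\times s$ over $\overline V\times\overline W$.
\end{proof}

\begin{prop}\label{thom}
Let $R$ be a ring spectrum with a coordinate.
\begin{enumerate}
\item[(a)] There are isomorphisms $R^*(\Th(V))\cong R^*(X)$, natural for pullback.
\item[(b)] There is a unique Thom system $t$ with $e_t=e$.
It is multiplicative, satisfies $t(\cO_S)=\beta$, and commutes with operations which preserve coordinates.
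\end{enumerate}
\end{prop}

\begin{proof}
The variety $\overline V-X$ is a line bundle over $\PP(V^\vee)$.
By Proposition \ref{pbf}, the restriction $R^*(\overline V)\to R^*(\PP(V^\vee))$ is surjective, and its kernel is free on $\chi_{V^\vee}(\lambda)$.
Hence $q^*$ identifies $R^*(\Th(V))$ with this kernel, which proves (a).

The map $(q\land q)^*$ is injective as well.
Indeed, it factors as
$$
R^*(\Th(V)\land\Th(W))\lra R^*(\Th(V)\land\overline W_+)\lra R^*(\overline V\times\overline W).
$$
The second map is an instance of $q^*$.
The first is injective because (a) identifies the next map in its long exact sequence with the surjection $R^*(X\times\overline W)\to R^*(X\times\PP(W^\vee))$.

By Lemma \ref{euler}, a system as in (b) must satisfy $q^*t(V)=e(V(1))$.
This equation does define a Thom system: over $\overline V-X$ the section $s$ spans a trivial subbundle of $V(1)$, so $e(V(1))$ vanishes there.
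Restricting to $X$ gives $e_t=e$.
Multiplicativity follows from that of $e$, by Lemma \ref{euler} and the injectivity of $(q\land q)^*$.
The remaining claims are immediate from the defining equation.
\end{proof}

\subsection{The representing spectrum}
We recall what is needed from the construction of the ring spectrum $PMGL=\bigvee_{k\in\ZZ}T^k\land MGL$; see \cite[Section 6.3]{Vo} and \cite[Section 16]{BH}.
Classifying a bundle $V$ of rank $r$ gives a map $\Th(V)\to MGL_r\to T^r\land MGL$, and hence a class $m(V)\in PMGL^0(\Th(V))$.
These classes form a multiplicative Thom system, and $u=m(\cO_S)$ is the periodicity unit.
Moreover,
$$
PMGL=\hocolim_n Y_n,\qquad Y_n=T^{-n}\land\Th(\gamma_n),
$$
with transition maps induced by $j$ and canonical classes $a_n=u^{-n}\times m(\gamma_n)$.
Here the components $G_n^k$ account for the summand $T^k\land MGL$.

The zero section $BGL_1\to MGL_1$ gives a class $\ell$ with $\ell(\cL)=1+e_m(\cL)$.
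We have $e_m(\cO)=0$, and $e_m(\cO(1))=q^*u$ on $\PP^1$ by Lemma \ref{euler}.
Thus $\ell$ is a coordinate with Bott element $u$.
The classes $e_m$ and $e$ agree on sums of line bundles, hence always by Corollary \ref{split}.
So $m$ is the Thom system of Proposition \ref{thom}.

The following lemma serves only to promote an operation to a ring map.

\begin{lem}\label{onto}
If $R$ has a coordinate, then $j^*:R^*(X\times G_{n+1})\to R^*(X\times G_n)$ is surjective for every variety $X$.
\end{lem}

\begin{proof}
Fix $k$, put $r=n+k$, and let $C\subset R^*(X\times G_n^k)$ be the image of $R^*(X\times G_{n+1}^k)$.
This $R^*(X)$-subalgebra contains the coefficients of $\chi_{\cO\oplus\gamma_n}=(z-1)\chi_{\gamma_n}$, and hence those of $\chi_{\gamma_n}$.
Let $F\to X\times G_n^k$ be the flag bundle of $\gamma_n$, and let $\lambda_1,\ldots,\lambda_r$ be the classes of its successive tautological line bundles.
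By Proposition \ref{pbf}, the monomials $\prod\lambda_i^{c_i}$ with $0\leq c_i\leq r-i$ form a basis of $R^*(F)$ over $R^*(X\times G_n^k)$.

Now $F$ is also an iterated projective bundle over $X$, with the same line bundles: choose a rank one quotient of $\cO^{2n}$, then one of its kernel, and so on $r$ times.
So the $\lambda_i$ generate $R^*(F)$ as a $C$-algebra.
Since $\chi_{\gamma_n}=\prod(z-\lambda_i)$, each $\lambda_i$ satisfies a monic equation of degree $r-i+1$ over $C[\lambda_1,\ldots,\lambda_{i-1}]$.
The basis above therefore spans $R^*(F)$ over $C$, and comparing coefficients of $1$ gives $C=R^*(X\times G_n^k)$.
\end{proof}

\begin{prop}\label{Pinitial}
If $R$ has a coordinate, then exactly one operation $PMGL\opto R$ preserves coordinates, and it is induced by a ring map.
\end{prop}

\begin{proof}
By Proposition \ref{thom}, such an operation must send $a_n$ to $b_n=\beta^{-n}\times t(\gamma_n)$.
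Since $t$ is natural and multiplicative, $b_0=1$ and
\begin{itemize}
\item $b_{n+1}$ pulls back to $b_n$ under $j$;
\item $b_{2n}$ pulls back to $b_n\times b_n$ under the direct sum map $G_n\times G_n\to G_{2n}$;
\item $b_n$ pulls back to $t(\cO(1))$ under the map $\PP^{n-1}\to G_n$ classifying $\cO^n\oplus\cO(1)$.
\end{itemize}
The $a_n$ satisfy the same identities.
By Lemma \ref{yoneda}(a), the $b_n$ define an operation.
It preserves the Thom class of $\cO(1)$ on each projective space, and hence coordinates.

Finally, periodicity and Proposition \ref{thom}(a) identify the map $R^{-1}(Y_{n+1}\land Y_{n+1})\to R^{-1}(Y_n\land Y_n)$ with $(j\times j)^*$, which is surjective by Lemma \ref{onto}.
So Lemma \ref{yoneda}(b) applies.
\end{proof}

\subsection{$\theta$ is an equivalence}
Let $A=\Sigma^\infty_+BGL$.
The stable classifying map of a bundle $V\to X$ gives a class $\cl{V}\in A^0(X)$, with $\cl{V\oplus W}=\cl{V}\cl{W}$ and $\cl{\cO}=1$.
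The Bott element is defined by $q^*\beta=\cl{\cO(1)}-1$, so $\ell(\cL)=\cl{\cL}$ is a coordinate on $B=A[1/\beta]$.

\begin{prop}\label{Binitial}
If $R$ has a coordinate, then exactly one operation $B\opto R$ preserves coordinates.
It sends $\cl{V}$ to the determinant $d(V)$.
\end{prop}

\begin{proof}
By the splitting principle, such an operation must send $\cl{V}$ to $d(V)$.
The $\cl{\gamma_n}$ are the canonical classes of $A=\hocolim_n(G_n^0)_+$, so uniqueness follows from Lemmas \ref{yoneda} and \ref{fractions}.

Conversely, the classes $d(\gamma_n)\in R^0(G_n^0)$ are compatible, and so define a natural transformation $\phi:A^0\to R^0$.
If $V$ is globally generated of constant rank, then some $\cO^k\oplus V$ is pulled back from some $G_n^0$, whence $\phi\cl{V}=d(V)$.
Taking $V=\cO$ and $V=\gamma_n\times\gamma_n$ shows that $\phi$ is an operation.
Taking $V=\cO(1)$ shows that $\phi(\beta)=\beta$, and that the resulting extension to $B$ preserves coordinates.
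\end{proof}

\begin{thm}\label{thmMGL}
There is a ring map $\theta:PMGL\to\Sigma^\infty_+BGL[1/\beta]$ which preserves coordinates, and every such map is an equivalence.
\end{thm}

\begin{proof}
Proposition \ref{Pinitial} provides $\theta$, and Proposition \ref{Binitial} provides an operation in the other direction.
Both composites preserve coordinates, so by uniqueness they are identities.
\end{proof}

\section{Algebraic $K$-Theory}

\subsection{The representing spectrum}
The ring spectrum $K$ has all its spaces equal to $\ZZ\times BGL$, with the Bott map as structure map.
Over any $S$ it is pulled back from $\spec\ZZ$, and it represents homotopy $K$-theory \cite{Ci}.
Over $\spec\ZZ$ we use its basic properties, for which see \cite[Theorem 4.3.13]{MV}, \cite[Section 6.2]{Vo} and \cite{PPRk}:
\begin{enumerate}
\item $K^{-p}(X)=K_p(X)$ for varieties $X$, compatibly with pullbacks and products.
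\item The formula $\ell(\cL)=[\cL]$ defines a multiplicative coordinate on $K$. (That $\beta$ is a unit is Bott periodicity.)
\item There is an equivalence $\colim_n G_n\simeq\Omega^\infty K$, pointed by $G_0=S$, whose restriction to $G_n$ is the class $\xi_n=[\gamma_n]-n$.
\end{enumerate}

Put $A=\Sigma^\infty\Omega^\infty K$.
This is a ring spectrum, and the counit $A\to K$ is a ring map.
For a pointed space $Y$, a class $\xi\in K^0(Y)$ is a map $Y\to\Omega^\infty K$, and we write $\{\xi\}\in A^0(Y)$ for its suspension.
This construction is not additive, but it is natural in the space $Y$ and preserves $1$ and external products.
Like any spectrum, $K$ is the telescope of the desuspensions of its spaces, in this case of the $T^{-n}\land A$.
Its structure maps are multiplication by $\beta$, so this says precisely that $A\to K$ is a localization at $\{\beta\}$.

\subsection{The trace}

\begin{prop}\label{Kinitial}
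Let $S=\spec\ZZ$.
If $R$ has a multiplicative coordinate, then exactly one operation $K\opto R$ preserves coordinates.
It sends $[V]$ to $\tr(V)$.
\end{prop}

\begin{proof}
By Proposition \ref{whitney}, the trace defines a natural additive map $\tr:K_0(X)\to R^0(X)$.
It preserves products of line bundles, so by the splitting principle it is a ring homomorphism.
The splitting principle also shows that an operation which preserves coordinates must agree with $\tr$ on every variety.
By (3), $A$ is the telescope of the pointed varieties $G_n$, with canonical classes $\{\xi_n\}$.
Uniqueness now follows from Lemmas \ref{yoneda} and \ref{fractions}.

Conversely, the classes $\tr(\xi_n)$ are compatible and vanish at the base point, so they define a natural transformation $\tau:A^0\to R^0$.
We claim that
$$
\tau\{\xi\}=\tr(\xi)
$$
for every projective variety $X$ and every $\xi\in K_0(X)$.
Some affine bundle over $X$ is an affine scheme \cite[Lemme 1.5]{Jo}, so it is enough to prove the formula for affine $X$.
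In that case $\xi=[V]-n$ with $V$ globally generated, and after adding trivial summands to both terms we may assume that $V$ is a quotient of $\cO^{2n}$.
Then $\xi$ is pulled back from $\xi_n$, and the claim follows by naturality.

The cohomology of $G_n\land G_n$ injects into that of $G_n\times G_n$, so the cases $\xi=1$ and $\xi=\xi_n\times\xi_n$ show that $\tau$ is an operation.
The case $\xi=[\cO(1)]-1$ on $\PP^1$ gives $\tau\{\beta\}=\beta$, so $\tau$ extends to $K$ by Lemma \ref{fractions}.
The case $\xi=[\cO(1)]$ on $\PP^n$ shows that the extension preserves coordinates.
\end{proof}

\subsection{$\psi$ is an equivalence}
Let $S$ be arbitrary again.
The classifying map of a line bundle gives a class $\cl{\cL}\in(\Sigma^\infty_+\PP^\infty)^0(X)$, with $\cl{\cL\otimes\cL'}=\cl{\cL}\cl{\cL'}$ and $\cl{\cO}=1$.
The Bott element is defined by $q^*\beta=\cl{\cO(1)}-1$, so $\ell(\cL)=\cl{\cL}$ is a multiplicative coordinate on $L=\Sigma^\infty_+\PP^\infty[1/\beta]$.

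\begin{prop}\label{Linitial}
If $R$ has a multiplicative coordinate, then exactly one operation $L\opto R$ preserves coordinates.
\end{prop}

\begin{proof}
Apply Lemma \ref{yoneda}(a) to $\Sigma^\infty_+\PP^\infty=\hocolim_n\PP^n_+$.
The map $\ell:\Sigma^\infty_+\PP^\infty\to R$ induces the only natural transformation which sends each $\cl{\cL}$ to $\ell(\cL)$, and this is an operation because $\ell$ is multiplicative.
It sends $\beta$ to a unit, so Lemma \ref{fractions} applies.
\end{proof}

\begin{thm}\label{thmK}
There is a ring map $\psi:\Sigma^\infty_+\PP^\infty[1/\beta]\to K$ which preserves coordinates, and every such map is an equivalence.
\end{thm}

\begin{proof}
First let $S=\spec\ZZ$.
Propositions \ref{Linitial} and \ref{Kinitial} give operations $L\opto K$ and $K\opto L$, which are mutually inverse by uniqueness.
It remains to realize the first by a ring map.
Passing to a diagonal in the double telescope which defines $L$, we may write $L=\hocolim_n Y_n$ with $Y_n=T^{-n}\land\PP^{k_n}_+$.
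By Proposition \ref{pbf}, each $K^{-1}(Y_n\land Y_n)$ is a finite sum of copies of $K_1(\ZZ)=\{\pm1\}$.
A tower of finite groups has vanishing $\lim^1$, so Lemma \ref{yoneda}(b) provides $\psi$, and $\psi$ is an equivalence.

Pullback along $S\to\spec\ZZ$ is symmetric monoidal and preserves telescopes, so it takes $\psi$ to an equivalence of ring spectra $L\to K$ over $S$ which preserves coordinates.
By Proposition \ref{Linitial}, any other ring map which preserves coordinates induces the same operation, and is therefore an equivalence too.
\end{proof}

\begin{re}
The maps $\theta$ and $\psi$ of \cite{GS} preserve coordinates by construction, so Theorems \ref{thmMGL} and \ref{thmK} apply to them.
Defining the Bott elements by $\cO(-1)$ instead of $\cO(1)$ does not affect $B$ or $L$.
Indeed, on $\PP^1$ we have $\cl{\cO(1)}\cl{\cO(-1)}=1$ and $(q^*\beta)^2=0$, so the change only replaces $\beta$ by $-\beta$.
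\end{re}

\end{document}
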